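\documentclass[12pt,a4paper]{article}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\dplus}{\mathbin{\dot{+}}}
\newcommand{\dminus}{\mathbin{\dot{-}}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\K}{\mathfrak{L}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\EU}{\operatorname{EU}}
\newcommand{\CU}{\operatorname{CU}}

\title{A short proof of the subnormal structure theorem for odd-dimensional unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $(R,\Delta)$ is a commutative Hermitian form ring and $n\geq 3$. By a theorem of R. Preusser, a subgroup of $\U_{2n+1}(R,\Delta)$ normalised by the elementary subgroup of level $(I,\Omega)$ lies between an elementary subgroup and a full congruence subgroup whose levels differ by the factor $I^{12}$ if $n=3$, and by $I^{10}$ if $n\geq 4$. We give a short, self-contained proof. It treats all $n\geq 3$ at once and yields the factor $I^{10}$ in every case.
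\end{abstract}

\section{Introduction}
A subgroup $H$ of a group $G$ is \emph{subnormal} if there is a chain $H=H_0\lhd H_1\lhd\dots\lhd H_d=G$; in that case we write $H\lhd_d G$. J. Wilson \cite{wilson} showed that a subnormal subgroup of $\GL_n(R)$, where $R$ is commutative and $n\geq 3$, lies in the full congruence subgroup of some ideal and contains the relative elementary subgroup of a power of that ideal. Smaller exponents were found by L. Vaserstein \cite{vaserstein} and N. Vavilov \cite{vavilov}, and H. You \cite{you} treated the even-dimensional unitary groups.

The odd-dimensional unitary groups of A. Bak and R. Preusser \cite{bak-preusser} include all these groups. For them Preusser \cite{preusser-sub} proved the following. If $R$ is commutative, $n\geq 3$ and $H\leq \U_{2n+1}(R,\Delta)$ is normalised by $\EU_{2n+1}((R,\Delta),(I,\Omega))$, then
\begin{equation}\label{main}
\EU_{2n+1}((R,\Delta),U(H)\ast I^{m})\leq H\leq \CU_{2n+1}((R,\Delta),U(H)),
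\end{equation}
where $U(H)$ is the upper level of $H$, $m=12$ for $n=3$, and $m=10$ for $n\geq 4$. He obtained \eqref{main} from a stronger statement about preelementary subgroups, and deduced a sandwich theorem for subnormal subgroups. We know of no other proof in this generality. Here we prove all three results with $m=10$ for every $n\geq 3$, see Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}. Only definitions are imported from the literature.

The proof in \cite{preusser-sub} evaluates five long iterated commutators, two for $n=3$ and three for $n\geq 4$. It also relies repeatedly on the formulas of \cite[Lemma 63]{bak-preusser} for the quadratic form on the columns of a commutator. Two observations make this unnecessary.
\begin{itemize}
\item If a column of an element of $H$ has a zero, then transvections can be extracted from it by three uses of the relation $[T_{ij}(x),T_{jk}(y)]=T_{ik}(xy)$. A single family of transvections reduces an arbitrary column to this case (Lemmas \ref{zero} and \ref{entries}).
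\item The upper level is the smallest level modulo which $H$ acts by scalars on a certain subgroup of a Heisenberg group (Proposition \ref{upper}). This gives the second inclusion in \eqref{main}. For the first, it then suffices to show that the hyperbolic basis vectors are eigenvectors modulo a suitable level (Lemma \ref{eigen}).
\end{itemize}

Several ingredients are borrowed. The Heisenberg group of a form and the calculus of Eichler--Siegel--Dickson (ESD) transvections in this setting are due to V. Petrov \cite{petrov}. The relative subgroups of the Heisenberg group and their connection with principal congruence subgroups appear in \cite{petrov,preusser-petrov}. Stabilising a column by a unipotent matrix is a classical device \cite{borevich-vavilov,stepanov-vavilov}, and it is also the basis of \cite{preusser-sct,preusser-sub}. Lemmas \ref{spread} and \ref{column} follow \cite[Section 5]{preusser-sub}. The auxiliary vector $w$ in Lemma \ref{quadratic}, and the idea of correcting the resulting transvection by an element of $H$, come from there too.

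Section 2 fixes notation, and Section 3 introduces the groups and the identities we need. Section 4 deals with levels. The main results are proved in Section 5.

\section{Notation}
Throughout, $R$ is a commutative ring with $1$ and $n\geq 3$. In any group, ${}^hg=hgh^{-1}$, $g^h=h^{-1}gh$ and $[g,h]=ghg^{-1}h^{-1}$. We index the standard basis of the right module $M=R^{2n+1}$ as $e_1,\dots,e_n,e_0,e_{-n},\dots,e_{-1}$, and index coordinates and matrix entries accordingly. The identity matrix is $e$, and the matrix units are $e^{ij}$, $e^{i0}$, $e^{0j}$.

The letters $i,j,k,l,p$ always denote \emph{nonzero} indices, and the corresponding coordinates are called \emph{hyperbolic}. Indices are \emph{independent} if their absolute values are pairwise distinct. Since $n\geq 3$, two independent indices can always be extended to three.

\section{Odd-dimensional unitary groups}
The first two subsections contain the definitions of \cite{bak-preusser,preusser-sub} for commutative rings. The other two set up our tools.

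\subsection{Hermitian form rings and odd form ideals}
Fix an involution $x\mapsto\bar x$ of $R$, possibly trivial, and $\lambda,\mu\in R$ with $\lambda\bar\lambda=1$ and $\mu=\bar\mu\lambda$. Let $\h$ be the set $R\times R$ with the group law and the scalar multiplication
\[(x,y)\dplus(x',y')=(x+x',y+y'-\bar x\mu x'),\qquad (x,y)\circ a=(xa,\bar aya).\]
We write $\dminus$ for subtraction and put $\phi(x)=(0,x-\bar x\lambda)$. An \emph{$R^\bullet$-submodule} is a subgroup stable under all the maps $\circ\, a$. The subgroup generated by the elements $\alpha\circ a$ with $\alpha\in X$ and $a\in A$ is denoted by $X\circ A$.

Fix an $R^\bullet$-submodule $\Delta\supseteq\phi(R)$ of $\h$ such that $\bar x\mu x+y+\bar y\lambda=0$ for all $(x,y)\in\Delta$. The pair $(R,\Delta)$ is a \emph{Hermitian form ring}. The first components of the elements of $\Delta$ form an ideal $J(\Delta)$. For an involution invariant ideal $I$ put
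\[\Omega^I_{\min}=\phi(I)\dplus\Delta\circ I,\qquad
\Omega^I_{\max}=\{(x,y)\in\Delta\mid \overline{J(\Delta)}\mu x\subseteq I,\ y\in I\}.\]
An \emph{odd form ideal} is a pair $(I,\Omega)$ where $\Omega$ is an $R^\bullet$-submodule with $\Omega^I_{\min}\subseteq\Omega\subseteq\Omega^I_{\max}$. Odd form ideals are ordered by inclusion of both components. If $(J,\Sigma)$ is one, then so is
\[(J,\Sigma)\ast I=(JI,\Omega^{JI}_{\min}\dplus\Sigma\circ I).\]

\subsection{The unitary group and its relative subgroups}
Put $\lambda_i=1$ for $i>0$ and $\lambda_i=\lambda$ for $i<0$. For $u,v\in M$ let
\[B(u,v)=\bar u_0\mu v_0+\sum_{i}\bar u_i\lambda_iv_{-i},\qquad Q(u)=\Big(u_0,\sum_{i>0}\bar u_iu_{-i}\Big)\in\h.\]
Then $B(u,v)=\overline{B(v,u)}\lambda$. We write $u\perp v$ if $B(u,v)=0$; thus $v\perp e_i$ means $v_{-i}=0$. The \emph{odd-dimensional unitary group} $\U_{2n+1}(R,\Delta)$ consists of the $\sigma\in\GL_{2n+1}(R)$ that preserve $B$ and satisfy $Q(\sigma u)\equiv Q(u)\bmod\Delta$ for all $u\in M$.

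Let $(I,\Omega)$ be an odd form ideal. The \emph{preelementary subgroup} $\EU_{2n+1}(I,\Omega)$ is generated by the matrices
\[T_{ij}(x)=e+xe^{ij}-\lambda_i\bar\lambda_j\bar xe^{-j,-i}\qquad(i\neq\pm j,\ x\in I)\]
and the matrices
\[T_i(x,y)=e+xe^{0,-i}-\bar\lambda_{-i}\bar x\mu e^{i0}+ye^{i,-i},\]
where $(x,y)\in\Omega$ if $i<0$ and $(x,\bar y)\in\Omega$ if $i>0$. The \emph{elementary subgroup} $\EU_{2n+1}((R,\Delta),(I,\Omega))$ is generated by the conjugates of these matrices under $\EU_{2n+1}(R,\Delta)$.

Put $M_\Delta=\{u\in M\mid u_0\in J(\Delta)\}$. The \emph{principal congruence subgroup} $\U_{2n+1}((R,\Delta),(I,\Omega))$ consists of the $\sigma\in\U_{2n+1}(R,\Delta)$ with
\[\sigma_{ij}\equiv\delta_{ij}\bmod I\ \text{ for all }i,j,\qquad Q(\sigma u)\equiv Q(u)\bmod\Omega\ \text{ for all }u\in M_\Delta.\]
The \emph{full congruence subgroup} $\CU_{2n+1}((R,\Delta),(I,\Omega))$ consists of the $\sigma\in\U_{2n+1}(R,\Delta)$ such that the principal congruence subgroup is normalised by $\sigma$ and contains $[\sigma,\EU_{2n+1}(R,\Delta)]$.

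\subsection{The Heisenberg group of $M$}
For $\xi=(v,r)$ and $\eta=(w,s)$ in $M\times R$ put
\[\xi\dplus\eta=(v+w,r+s-B(v,w)),\quad \xi\circ a=(va,\bar ara),\quad Q(\xi)=Q(v)\dplus(0,r).\]
This makes $M\times R$ a group with commuting endomorphisms $\circ\,a$. We regard $\h$ as a subgroup via $(x,y)\mapsto(e_0x,y)$, so that $Q$ is the identity on $\h$. By the coordinates of $\xi$ we mean those of $v$. The elements $(0,r)$ are central, and the definitions give $Q(\xi\circ a)=Q(\xi)\circ a$ and
\begin{align}
Q(\xi\dplus\eta)&=Q(\xi)\dplus Q(\eta)\dplus\phi\Big(\sum_{i>0}\bar w_iv_{-i}\Big),\label{Qadd}\\
\xi\dplus\eta&=\eta\dplus\xi\dplus\phi(B(w,v)).\label{comm}
\end{align}
Hence $\K=\{\xi\in M\times R\mid Q(\xi)\in\Delta\}$ is an $R^\bullet$-submodule. As such it is generated by $\Delta$ and the $(e_i,0)$, and its projection to $M$ is $M_\Delta$. Every $\xi=(v,r)\in\K$ satisfies $B(v,v)+r+\bar r\lambda=0$, and therefore
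\begin{equation}\label{sum}
\xi\circ(a+b)=\xi\circ a\dplus\xi\circ b\dplus\phi(\bar bra).
\end{equation}
The unitary group acts on $\K$ by the automorphisms $\sigma(v,r)=(\sigma v,r)$, which commute with the maps $\circ\,a$. In particular it preserves $M_\Delta$.

For an odd form ideal $(I,\Omega)$ put
\[\K(I,\Omega)=\{(v,r)\in\K\mid v_i\in I\text{ for all }i,\ Q(v,r)\in\Omega\},\qquad \K(I)=\K(I,\Omega^I_{\min}).\]

\begin{lemma}\label{rel}
Let $(I,\Omega)$ be an odd form ideal.
\begin{enumerate}[(i)]
\item $\K(I,\Omega)$ is an $R^\bullet$-submodule containing $\K\circ I$. Each of its elements $(v,r)$ is the sum of the $(e_iv_i,0)$ and an element of $\Omega$.
\item An element $(v,r)\in\K$ lies in $\K(I,\Omega^I_{\max})$ iff $r\in I$ and $B(t,v)\in I$ for all $t\in M_\Delta$.
\item $\K(I,\Omega)$ is normal in $\K$. Two elements $\xi,\eta\in\K$ are congruent modulo $\K(I,\Omega)$ iff their hyperbolic coordinates agree modulo $I$ and $Q(\xi)\equiv Q(\eta)\bmod\Omega$.
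\end{enumerate}
\end{lemma}
\begin{proof}
If one of the summands in \eqref{Qadd} has its hyperbolic coordinates in $I$, then the last term lies in $\phi(I)\subseteq\Omega$. This gives (i) and the criterion in (iii). For (ii), let $t$ run through the $e_i$ and $e_0J(\Delta)$. Normality follows from (ii) and \eqref{comm}.
\end{proof}

\subsection{ESD transvections}
Call $u\in M$ \emph{isotropic} if $(u,0)\in\K$. For such a $u$ we have $u\perp u$, and we put $\K_u=\{(v,r)\in\K\mid v\perp u\}$. For $\xi=(v,r)\in\K_u$ define a linear map $S_u(\xi)$ of $M$ by
\begin{equation}\label{esd}
S_u(\xi)x=x+v\beta+u\delta,\quad\text{where }\beta=B(u,x),\quad\delta=\bar\lambda(r\beta-B(v,x)).
\end{equation}
It fixes every vector orthogonal to both $u$ and $v$. We abbreviate $S_u(v,0)$ to $S_u(v)$, $S_{e_i}$ to $S_i$, and $\K_{e_i}$ to $\K_i$.

\begin{lemma}\label{esdlemma}
Let $u\perp u'$ be isotropic vectors, $\xi=(v,r)$ and $\xi'$ elements of $\K_u$, and $\sigma\in\U_{2n+1}(R,\Delta)$. Then
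\begin{align}
S_u(\xi)S_u(\xi')&=S_u(\xi\dplus\xi'),\tag{T1}\\
S_{ua}(\xi)&=S_u(\xi\circ\bar a),\tag{T2}\\
{}^\sigma S_u(\xi)&=S_{\sigma u}(\sigma\xi),\tag{T3}\\
S_u(u')&=S_{u'}(-u\bar\lambda),\tag{T4}\\
S_{u+u'}(\xi)&=S_u(u'\bar\lambda r)S_u(\xi)S_{u'}(\xi)\quad\text{if }v\perp u'.\tag{T5}
\end{align}
Moreover, for $(x,s)\in\K$ and $\beta,\delta$ as in \eqref{esd},
\begin{equation}
(S_u(\xi)x,s)=\xi\circ\beta\dplus(x,s)\dplus(u\delta,0).\tag{T6}
\end{equation}
\end{lemma}
\begin{proof}
(T2)--(T4) are read off from \eqref{esd}. If $\xi'=(v',r')$, then applying $S_u(\xi')$ to $x$ leaves $B(u,x)$ unchanged and adds $B(v,v')\beta$ to $B(v,x)$. This gives (T1). With $\beta'=B(u',x)$ and $\gamma=B(v,x)$, the right side of (T5) maps $x$ to
\[x+v(\beta+\beta')+u'\bar\lambda(r\beta+r\beta'-\gamma)+u\bar\lambda\big(r\beta-(B(v,v)+\bar r\lambda)\beta'-\gamma\big),\]
and $B(v,v)+\bar r\lambda=-r$. Finally, the second component on the right of (T6) is $s+\bar\beta(r\beta-\gamma)-B(x,u)\delta=s$.
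\end{proof}

Comparing matrices, we find for $i\neq\pm j$ that
\begin{equation}\label{short}
T_{ij}(x)=S_{-j}(e_ix\bar\lambda_{-j})=S_i(-e_{-j}\bar x\bar\lambda_j),\qquad S_i(e_ix)=S_i(\phi(\lambda x)).
\end{equation}
Similarly, for $(x,y)\in\Delta$ the map $S_i(x,y)$ equals $T_i(\lambda x,y)$ if $i<0$ and $T_i(x,\bar\lambda y)$ if $i>0$.

\begin{corollary}\label{elem}
Let $(I,\Omega)$ be an odd form ideal.
\begin{enumerate}[(i)]
\item $\EU_{2n+1}(I,\Omega)$ is generated by the $S_i(\xi)$ with $\xi\in\K_i\cap\K(I,\Omega)$.
\item $\K(I,\Omega)$ is stable under $\EU_{2n+1}(R,\Delta)$.
\item $T_{ij}(x)$ is additive in $x$, and $[T_{ij}(x),T_{jk}(y)]=T_{ik}(xy)$ for independent $i,j,k$.
\end{enumerate}
\end{corollary}
\begin{proof}
As $\alpha=(x,y)$ runs through $\Omega$, so do $(\lambda x,y)=\alpha\circ\lambda$ and $(x,\bar y\lambda)=(\dminus\alpha)\circ(-1)$. Hence the generators $T_i(x,y)$ of $\EU_{2n+1}(I,\Omega)$ are exactly the $S_i(\alpha)$ with $\alpha\in\Omega$. Now (i) follows from \eqref{short}, (T1) and Lemma \ref{rel}(i). If $(x,s)\in\K(I,\Omega)$ in (T6), then $\beta,\delta\in I$ by Lemma \ref{rel}(ii), which proves (ii). For (iii) use \eqref{short}, (T1) and (T3), noting that $T_{ij}(x)$ fixes $e_{-k}$ and maps $e_j$ to $e_j+e_ix$.
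\end{proof}

\section{The levels of a subgroup}
In this section $H$ is any subgroup of $\U_{2n+1}(R,\Delta)$.

\begin{definition}[{\cite[Section 4]{preusser-sub}}]
For $\sigma\in\U_{2n+1}(R,\Delta)$ let $Y_\sigma$ consist of the elements
\[\sigma_{ij},\quad\sigma_{ii}-\sigma_{jj},\quad\sigma_{i0}y,\quad\bar x\mu\sigma_{0j},\quad\bar x\mu(\sigma_{00}-\sigma_{jj})y\qquad(i\neq j,\ x,y\in J(\Delta)),\]
and let $Z_\sigma$ consist of the elements
\[Q(\sigma e_j),\quad (Q(\sigma e_0)\dminus(1,0))\circ y\dplus(y,z)\dminus(y,z)\circ\sigma_{ii}\qquad((y,z)\in\Delta).\]
The \emph{upper level} of $H$ is $U(H)=(J,\Sigma)$, where $J$ is the involution invariant ideal generated by the $Y_\sigma$, and $\Sigma$ is the $R^\bullet$-submodule generated by $\Omega^J_{\min}$ and the $Z_\sigma$, for $\sigma\in H$.
\end{definition}

These lists have a simple meaning. Call $\sigma$ \emph{scalar modulo} an odd form ideal $(J,\Sigma)$ if there is a $c\in R$ such that
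\begin{equation}\label{scalar}
\sigma\xi\equiv\xi\circ c\mod\K(J,\Sigma)
\end{equation}
for all $\xi\in\K$. Then $c\equiv\sigma_{ii}\bmod J$ for all $i$. By \eqref{sum} only the class of $c$ modulo $J$ matters, so we may take $c$ to be any $\sigma_{ii}$. For fixed $\sigma$ and $c$, the solutions $\xi$ of \eqref{scalar} form an $R^\bullet$-submodule of $\K$.

\begin{lemma}\label{crit}
Let $\sigma\in\U_{2n+1}(R,\Delta)$ and let $(J,\Sigma)$ be an odd form ideal. The following are equivalent:
\begin{enumerate}[(a)]
\item $Y_\sigma\subseteq J$;
\item $B(t,\sigma v-v\sigma_{11})\in J$ for all $t,v\in M_\Delta$;
\item $\sigma$ is scalar modulo $(J,\Omega^J_{\max})$.
\end{enumerate}
Moreover, $\sigma$ is scalar modulo $(J,\Sigma)$ iff $Y_\sigma\subseteq J$ and $Z_\sigma\subseteq\Sigma$.
\end{lemma}
\begin{proof}
Letting $t$ and $v$ run through the $e_i$ and $e_0J(\Delta)$ shows that (a) and (b) are equivalent. Put $c=\sigma_{11}$. For $\xi=(v,r)\in\K$ we have
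\[\sigma\xi\dminus\xi\circ c=\big(\sigma v-vc,\ (1-\bar cc)r+B(\sigma v-vc,vc)\big).\]
If (b) holds, then $1=B(\sigma e_1,\sigma e_{-1})\equiv B(\sigma e_1,e_{-1})c=\bar cc\bmod J$. So (b) and (c) are equivalent by Lemma \ref{rel}(ii).

For the last claim we may assume (a)--(c), since either side implies them. By Lemma \ref{rel}(iii), $\sigma$ is scalar modulo $(J,\Sigma)$ iff $Q(\sigma\xi)\dminus Q(\xi)\circ\sigma_{ii}\in\Sigma$ for the generators $\xi=(e_j,0)$ and $\xi=(y,z)\in\Delta$ of $\K$. These differences are the elements of $Z_\sigma$.
\end{proof}

\begin{proposition}\label{upper}
$U(H)$ is the smallest odd form ideal modulo which all elements of $H$ are scalar. We have $U(H^\tau)=U(H)$ for $\tau\in\EU_{2n+1}(R,\Delta)$, and
\[H\leq\CU_{2n+1}((R,\Delta),U(H)).\]
\end{proposition}
\begin{proof}
Let $U(H)=(J,\Sigma)$. Lemma \ref{crit} shows that $\Sigma\subseteq\Omega^J_{\max}$ and gives the first claim. The second follows from it and Corollary \ref{elem}(ii).

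The group $C=\U_{2n+1}((R,\Delta),(J,\Sigma))$ consists of the unitary matrices $\rho$ with $\rho\xi\equiv\xi\bmod\K(J,\Sigma)$ for all $\xi\in\K$. Indeed, by Lemma \ref{rel}(iii) we only have to check that $\rho\in C$ preserves the hyperbolic coordinates of each $v\in M_\Delta$ modulo $J$. But $(\rho e_j,0)\equiv(e_j,0)$, so $B(e_j,\rho v)\equiv B(\rho e_j,\rho v)=B(e_j,v)\bmod J$ by Lemma \ref{rel}(ii).

Let $P$ be the stabiliser of $\K(J,\Sigma)$ in the unitary group. It contains $H$ and $\EU_{2n+1}(R,\Delta)$, and $C$ is the kernel of its action on $\K/\K(J,\Sigma)$. So $H$ normalises $C$. As $H$ acts on this quotient by maps $\circ\,c$, we also have $[H,P]\leq C$.
\end{proof}

To bound $H$ from below we use the set
\[L=\{x\in R\mid S_i(\xi\circ x),\,S_i(\xi\circ\bar x)\in H\text{ for all }i\text{ and all }\xi\in\K_i\}.\]
Given an involution invariant ideal $I$, an integer $m\geq 0$ and an index $k$, put
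\begin{align*}
L_m&=\{x\in R\mid xI^m\subseteq L\},\\
\Gamma_{k,m}&=\{\alpha\in\Omega^{L_m}_{\max}\mid S_k(\alpha\circ y)\in H\text{ for all }y\in I^m\}.
\end{align*}

\begin{lemma}\label{lower}
The following statements hold.
\begin{enumerate}[(i)]
\item $L=L_0\subseteq L_1\subseteq\dots$ are involution invariant ideals, and $S_i(\xi)\in H$ for all $\xi\in\K_i\cap\K(L)$.
\item $\K(L_m)\circ I^m\subseteq\K(L)$, and $(L_m,\Gamma_{k,m})$ is an odd form ideal.
\item For $\alpha\in\Omega^{L_m}_{\max}$, the set $\{y\in I^m\mid S_k(\alpha\circ y)\in H\}$ contains $L_mI^m$ and is closed under addition.
\end{enumerate}
\end{lemma}
\begin{proof}
By definition, $L$ is stable under the involution and under multiplication by $R$. By \eqref{short} we have $S_i(\phi(L))\subseteq H$, so $L$ is closed under addition by \eqref{sum}. Now (i) follows from Lemma \ref{rel}(i). Statement (ii) follows from (i) and the inclusion $\Omega^{L_m}_{\min}\circ I^m\subseteq\Omega^L_{\min}$. Statement (iii) follows from (i) and \eqref{sum}, because the second component of $\alpha$ lies in $L_m$.
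\end{proof}

\section{The subnormal structure of the groups $\U_{2n+1}(R,\Delta)$ where $n\geq 3$}
In Lemmas \ref{spread}--\ref{eigen}, $(I,\Omega)$ is an odd form ideal and $H\leq\U_{2n+1}(R,\Delta)$ is normalised by $E=\EU_{2n+1}(I,\Omega)$. We keep the notation $L$, $L_m$ and $\Gamma_{k,m}$. By Corollary \ref{elem}(i), $E$ contains $S_i(\xi\circ a)$ for all $\xi\in\K_i$ and $a\in I$. For $g,g'\in HE$ we write $g\sim g'$ if their images in the group $HE/H$ coincide. Thus ${}^\sigma g\sim g$ for $\sigma\in H$.

\begin{lemma}\label{spread}
Let $A$ be an ideal and $i\neq\pm j$. If $H$ contains $T_{ij}(A)$ and $T_{i,-j}(A)$, then $A\subseteq L_3$.
\end{lemma}
\begin{proof}
By Corollary \ref{elem}(iii), at the cost of one factor $I$ we may replace either index of a transvection in $H$ by an index independent of both. For $k\neq\pm i,\pm j$ consider the moves
\begin{gather*}
(i,\pm j)\to(k,\pm j)\to(\pm i,\pm j),\qquad (i,j)\to(i,\pm k)\to(\pm j,\pm k),\\
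(i,j)\to(\pm k,j)\to(\pm k,\pm i).
\end{gather*}
They show that $H$ contains the transvections with parameters in $AI^2$ at the final positions, for all choices of signs. Every index occurs there both as a first and as a second index. Hence, by \eqref{short}, for each $p$ and each $D\in\{AI^2,\bar AI^2\}$ there is an $l\neq\pm p$ with $S_p(e_{\pm l}D)\subseteq H$.

It suffices to show that $S_p(\xi\circ ax)\in H$ for $\xi\in\K_p$, $a\in I$ and $x\in D$. This holds for $\xi=(e_ly,0)$, so we may assume that $\xi\in\K_p\cap\K_{-l}$. Then $\tau=S_{-l}(\xi\circ a\bar\lambda_{-l})\in E$ fixes $e_p$. By (T3) and (T6),
\[{}^\tau S_p(e_lx)=S_p(\xi\circ ax)\,S_p(e_lx)\,S_p(e_{-l}\delta)\quad\text{with }\delta\in xR.\]
The left side and the last two factors lie in $H$.
\end{proof}

\begin{lemma}\label{zero}
Let $\rho\in H$ and let $i,j,k$ be independent. If $\rho_{-i,j}=0$, then $\rho_{kj}\in L_7$.
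\end{lemma}
\begin{proof}
Let $u=\rho e_j$ and $a_1,\dots,a_4\in I$. As $u_{-i}=0$, the matrix $\tau=T_{ik}(-a_1u_j)T_{ij}(a_1u_k)\in E$ fixes $u$. Hence $g=T_{ik}(a_1u_j)\tau^\rho$ fixes $e_j$, and $g\sim T_{ij}(a_1u_k)$. By Corollary \ref{elem}(iii),
\[T_{j,\pm i}(u_ka_1a_2a_3a_4)\sim\big[[T_{ji}(a_3),[g,T_{jk}(a_2)]],T_{k,\pm i}(a_4)\big].\]
The right side is trivial. Indeed, the innermost commutator lies in $S_j(\K_j)$ by \eqref{short} and (T3). The next one has the form $S_j(0,r)$ by \eqref{comm}. By (T3) it commutes with $T_{k,\pm i}(a_4)$, which fixes $e_j$. So $T_{j,\pm i}(u_kI^4)\subseteq H$, and Lemma \ref{spread} applies.
\end{proof}

\begin{lemma}\label{entries}
If $\sigma\in H$ and $i\neq\pm j$, then $\sigma_{ij}\in L_8$.
\end{lemma}
\begin{proof}
Put $u=\sigma e_j$ and choose $k\neq\pm i,\pm j$.

\medskip\noindent\textbf{Step 1.} \emph{If $\tau\in E$ fixes $u$ and $e_i$, then $\tau_{kj},\tau_{-j,-k}\in L_7$.}

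The $j$-th column of $[\tau,\sigma^{-1}]\in H$ is $\tau e_j$, which is orthogonal to $\tau e_i=e_i$. So $\tau_{kj}\in L_7$ by Lemma \ref{zero}. The same applies to $\tau^{-1}$, and $B(e_j,\tau e_{-k})=B(\tau^{-1}e_j,e_{-k})$ gives the second claim.

\medskip\noindent\textbf{Step 2.} \emph{If $t\in M_\Delta$ and $t_{-i}=0$, then $\bar u_{-i}B(t,u)\in L_8$.}

By treating $t'=e_{-k}t_{-k}+e_{-j}t_{-j}$ and $t-t'$ separately, we may assume that $t_{-l}=t_p=0$, where $(l,p)$ is $(-j,k)$ or $(k,-j)$. For $a\in I$ put
\[w=\big(e_lB(u,e_i)-e_iB(u,e_l)\big)a,\qquad v=e_pB(u,t)-tB(u,e_p).\]
Both vectors are orthogonal to $u$, $e_i$ and $e_l$. Choose $r$ with $(v,r)\in\K$. Then $\tau=S_w(v,r)$ fixes $u$ and $e_i$, and it lies in $E$ by (T5) and (T2). Since $\tau e_{-p}=e_{-p}-w\bar\lambda B(v,e_{-p})$, the entry $\tau_{l,-p}$ is a unit times $a\bar u_{-i}B(t,u)$. It lies in $L_7$ by Step 1.

\medskip\noindent\textbf{Step 3.} We now compute modulo $L_8$. For any $t\in M_\Delta$, Step 2 applied to $t-e_{-i}t_{-i}$ gives
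\[\bar u_{-i}B(t,u)\equiv\lambda_{-i}\bar t_{-i}\,\bar u_{-i}u_i.\]
For $t=\sigma e_{-j}$ the element $B(t,u)$ is a unit, so $\bar u_{-i}\equiv\bar u_{-i}u_iy$ for some $y\in R$. For $t=u$ we get $\bar u_{-i}^2u_i\equiv 0$. Together these give $\bar u_{-i}^2\equiv0$. Replacing $i$ by $-i$ and applying the involution, we also get $u_i^2\equiv 0$. Hence $\bar u_{-i}\equiv\bar u_{-i}(u_iy)^2\equiv0$. As $i\neq\pm j$ was arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{column}
Let $\sigma\in H$. Then $B(t,\sigma e_j-e_j\sigma_{11})\in L_9$ for all $j$ and all $t\in M_\Delta$. In particular, $Q(\sigma e_j)\in\Omega^{L_9}_{\max}$, and $\sigma_{jj}\equiv\sigma_{11}$ is invertible modulo $L_9$.
\end{lemma}
\begin{proof}
Let $i\neq\pm j$ and $a\in I$. The case $t=e_i$ follows from Lemma \ref{entries}. For the other generators of $M_\Delta$ we apply that lemma to conjugates of $\sigma$.

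If $t=e_j$ or $t\in e_0J(\Delta)$, choose $\xi=(t,r)\in\K$. Then $\tau=S_i(\xi\circ a)$ fixes $e_j$, and by \eqref{esd}
\[({}^\tau\sigma)_{ij}=(\tau\sigma e_j)_i\equiv-\bar\lambda\bar aB(t,\sigma e_j)\mod L_8.\]
So $B(t,\sigma e_j)\in L_9$, while $B(t,e_j)=0$. Next, the $(i,j)$-entry of $\sigma^{T_{ij}(a)}$ is $\sigma_{ij}+a(\sigma_{ii}-\sigma_{jj})-a^2\sigma_{ji}$, so $\sigma_{ii}-\sigma_{jj}\in L_9$. Hence all hyperbolic diagonal entries agree modulo $L_9$, which settles the case $t=e_{-j}$. For the invertibility take $t=\sigma e_{-j}$.
\end{proof}

\begin{lemma}\label{quadratic}
If $\sigma\in H$ and $k\neq\pm j$, then $Q(\sigma e_j)\in\Gamma_{k,9}$.
\end{lemma}
\begin{proof}
Choose $l\neq\pm j,\pm k$, and let $a\in I^8$ and $b\in I$. Put $c=\sigma_{11}$ and
\[u=\sigma e_j,\qquad w=\big(e_{-l}B(u,e_{-j})-e_{-j}B(u,e_{-l})\big)a,\qquad z=-\sigma^{-1}w\bar\lambda.\]
These vectors are isotropic, $w\perp u$ and $S_j(z)\in E$. By (T4) and (T3),
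\[S_w(u)={}^\sigma S_j(z)\sim S_j(z).\]
We now delete the coordinate $-k$ on both sides. Put
\[\eta=(u,0)\dminus(e_{-k}u_{-k},0),\qquad g_1=S_w(\eta),\qquad g_2=S_j\big((z,0)\dminus(e_{-k}z_{-k},0)\big).\]
Lemma \ref{entries}, applied to $\sigma$ and $\sigma^{-1}$, gives $u_{-k}\in L_8$ and $z_{-k}\in aL_8\subseteq L$. So the deleted factors $S_w(e_{-k}u_{-k})=S_{-k}(-w\bar\lambda\bar u_{-k})$ and $S_j(e_{-k}z_{-k})$ lie in $H$, and $g_1\sim g_2$. Both $g_1$ and $g_2$ fix $e_k$. Conjugating $S_k(\theta)\in E$ by them, where $\theta=(e_lb,0)$, we obtain
\begin{equation}\label{diff}
S_k(g_1\theta\dminus g_2\theta)\in H.
\end{equation}

Put $\beta=B(w,e_l)b\in I^9$. By (T6),
\[g_1\theta=\eta\circ\beta\dplus\theta\dplus(w\delta,0),\qquad g_2\theta=\theta\dplus(e_jB(w,\sigma e_l)b,0).\]
Here $\delta\in L_8$, because $B(u,e_l)$ and the second component of $\eta$ lie in $L_8$. Thus $(w\delta,0)\in\K(L)$. Lemma \ref{column} gives $B(w,\sigma e_l)b\equiv c\beta\bmod L$. Together with Lemma \ref{rel}(iii) it also gives
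\[\eta\equiv(u,0)\equiv Q(u)\dplus(e_jc,0)\mod\K(L_9).\]
Hence, by Lemma \ref{lower}(ii),
\[g_1\theta\equiv Q(u)\circ\beta\dplus(e_jc\beta,0)\dplus\theta\equiv Q(u)\circ\beta\dplus g_2\theta\mod\K(L).\]
Now \eqref{diff} and Lemma \ref{lower}(i) yield $S_k(Q(u)\circ\beta)\in H$.

We have $\beta=\bar\lambda_j\lambda_{-l}\sigma_{jj}\bar ab$, so every element of $\sigma_{jj}I^9$ is a sum of such elements $\beta$. By Lemma \ref{column}, $Q(u)\in\Omega^{L_9}_{\max}$ and $I^9=\sigma_{jj}I^9+L_9I^9$. Lemma \ref{lower}(iii) completes the proof.
\end{proof}

The last two lemmas provide eigenvectors for the action of $H$ on $\K$. We pass from eigenvectors to scalars as one does in linear algebra.

\begin{lemma}\label{eigen}
For all $\sigma\in H$, $\xi\in\K$, $b\in I$ and all $k$,
\[(\sigma\xi\dminus\xi\circ\sigma_{11})\circ b\in\K(L_9,\Gamma_{k,9}).\]
\end{lemma}
\begin{proof}
All congruences are modulo $\K(L_9,\Gamma_{k,9})$. By Lemmas \ref{column}, \ref{quadratic} and \ref{rel}(iii),
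\begin{equation}\label{ev}
\rho(e_j,0)\equiv(e_j,0)\circ\rho_{ll}\qquad\text{for all }\rho\in H,\ j\neq\pm k\text{ and all }l.
\end{equation}
So the $R^\bullet$-submodule $X=\{\eta\in\K\mid\sigma\eta\equiv\eta\circ\sigma_{11}\}$ contains $(e_j,0)$ for $j\neq\pm k$. We must show that $\xi\circ b\in X$. It suffices to do so for the remaining generators of $\K$, namely for $\xi\in\Delta$ and $\xi=(e_{\pm k},0)$.

Choose $j,l$ such that $j,k,l$ are independent, and put $\tau=S_{-j}(\xi\circ b\bar\lambda_{-j})\in E$. As $\tau$ fixes $e_{\pm l}$, we have $(\sigma^\tau)_{ll}=\sigma_{ll}$. Take $\rho=\sigma^\tau$ in \eqref{ev} and apply $\tau$ to both sides, as Corollary \ref{elem}(ii) allows. This gives $\tau(e_j,0)\in X$. But by (T6),
\[\tau(e_j,0)=\xi\circ b\dplus(e_j,0)\dplus(e_{-j}\delta,0)\]
for some $\delta\in R$, and the last two summands lie in $X$.
\end{proof}

\begin{theorem}\label{thm1}
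If $H\leq\U_{2n+1}(R,\Delta)$ is normalised by $\EU_{2n+1}(I,\Omega)$ for an odd form ideal $(I,\Omega)$, then
\[\EU_{2n+1}(U(H)\ast I^{10})\leq H\leq\CU_{2n+1}((R,\Delta),U(H)).\]
\end{theorem}
\begin{proof}
Let $\sigma\in H$, $\xi\in\K$ and $\zeta=\sigma\xi\dminus\xi\circ\sigma_{11}$. By Lemmas \ref{eigen} and \ref{rel}(ii), $\sigma$ satisfies condition (b) of Lemma \ref{crit} for the ideal $L_{10}$. Hence $\zeta\in\K(L_{10},\Omega^{L_{10}}_{\max})$. Lemma \ref{eigen} also shows that $S_k(Q(\zeta)\circ by)\in H$ for all $k$, $b\in I$ and $y\in I^9$. By Lemma \ref{lower}(iii), $Q(\zeta)$ lies in $\Gamma=\bigcap_k\Gamma_{k,10}$.

Thus every element of $H$ is scalar modulo the odd form ideal $(L_{10},\Gamma)$. Write $U(H)=(J,\Sigma)$. Proposition \ref{upper} gives $J\subseteq L_{10}$ and $\Sigma\subseteq\Gamma$. So $JI^{10}\subseteq L$ and $S_k(\Sigma\circ I^{10})\subseteq H$ for all $k$, which by Lemma \ref{lower}(i) proves the first inclusion. The second is part of Proposition \ref{upper}.
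\end{proof}

\begin{theorem}\label{thm2}
If $H\leq\U_{2n+1}(R,\Delta)$ is normalised by $\EU_{2n+1}((R,\Delta),(I,\Omega))$ for an odd form ideal $(I,\Omega)$, then
\[\EU_{2n+1}((R,\Delta),U(H)\ast I^{10})\leq H\leq\CU_{2n+1}((R,\Delta),U(H)).\]
\end{theorem}
\begin{proof}
This deduction and the next are those of \cite{preusser-sub}. For $\tau\in\EU_{2n+1}(R,\Delta)$, Theorem \ref{thm1} applies to $H^\tau$, whose upper level is $U(H)$ by Proposition \ref{upper}. So $H$ contains ${}^\tau\EU_{2n+1}(U(H)\ast I^{10})$ for every such $\tau$.
\end{proof}

\begin{theorem}\label{thm3}
Let $\EU_{2n+1}(R,\Delta)\leq G\leq\U_{2n+1}(R,\Delta)$ and $H\lhd_dG$ with $d\geq1$. Write $U(H)=(J,\Sigma)$ and $m_d=\frac{10^d-1}{9}-1$. Then
\[\EU_{2n+1}((R,\Delta),U(H)\ast J^{m_d})\leq H\leq\CU_{2n+1}((R,\Delta),U(H)),\]
where $J^0=R$.
\end{theorem}
\begin{proof}
We use induction on $d$. The case $d=1$ is Theorem \ref{thm2} with $(I,\Omega)=(R,\Delta)$. Now let $H\lhd H_1\lhd_dG$ and $U(H_1)=(J_1,\Sigma_1)$. By induction, $H_1$ contains the elementary subgroup of level $U(H_1)\ast J_1^{m_d}$, which therefore normalises $H$. The ideal of this level is $J_1^{m_d+1}$, and $J\subseteq J_1$. Since $10(m_d+1)=m_{d+1}$, Theorem \ref{thm2} gives the claim for $d+1$.
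\end{proof}

\begin{thebibliography}{99}
\bibitem{bak-preusser} A. Bak, R. Preusser, \emph{The E-normal structure of odd dimensional unitary groups}, J. Pure Appl. Algebra 222 (2018), 2823--2880.
\bibitem{borevich-vavilov} Z. I. Borevich, N. A. Vavilov, \emph{The distribution of subgroups in the full linear group over a commutative ring}, Proc. Steklov Inst. Math. 165 (1985), 27--46.
\bibitem{petrov} V. A. Petrov, \emph{Odd unitary groups}, J. Math. Sci. (N.Y.) 130 (2005), 4752--4766.
\bibitem{preusser-sct} R. Preusser, \emph{Sandwich classification for $O_{2n+1}(R)$ and $U_{2n+1}(R,\Delta)$ revisited}, J. Group Theory 21 (2018), 539--571.
\bibitem{preusser-petrov} R. Preusser, \emph{The E-normal structure of Petrov's odd unitary groups over commutative rings}, arXiv:1809.08543.
\bibitem{preusser-sub} R. Preusser, \emph{The subnormal structure of classical-like groups over commutative rings}, arXiv:2009.03057.
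\bibitem{stepanov-vavilov} A. Stepanov, N. Vavilov, \emph{Decomposition of transvections: a theme with variations}, K-Theory 19 (2000), 109--153.
\bibitem{vaserstein} L. N. Vaserstein, \emph{The subnormal structure of general linear groups}, Math. Proc. Cambridge Philos. Soc. 99 (1986), 425--431.
\bibitem{vavilov} N. A. Vavilov, \emph{A note on the subnormal structure of general linear groups}, Math. Proc. Cambridge Philos. Soc. 107 (1990), 193--196.
\bibitem{wilson} J. S. Wilson, \emph{The normal and subnormal structure of general linear groups}, Proc. Cambridge Philos. Soc. 71 (1972), 163--177.
\bibitem{you} H. You, \emph{Subgroups of classical groups normalized by relative elementary groups}, J. Pure Appl. Algebra 216 (2012), 1040--1051.
\end{thebibliography}

\end{document}
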